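\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\eps{\epsilon}
\newcommand\del{\partial}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\Cff{C^{\flat\flat}}
\newcommand\GG{\mathcal G}
\newcommand\bl{\mathbf l}
\newcommand\br{\mathbf r}

\begin{document}
\title{A one-front proof of the stability\\ of splitting--merging patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kardhashi, Laforest, and LeFloch proved the global stability of
splitting--merging patterns for strictly hyperbolic systems endowed with a
kinetic relation. We give a short proof of their theorem. Only the leading
shock is tracked. The trailing shock is left to the classical theory and,
after a merging, is kept in the bookkeeping as a ghost. One linear estimate
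then covers all interactions with the leading shock. The proof is uniform
in the strength of the pattern, verifies the kinetic relation in the limit,
and shows that nucleation allows only finitely many cycles.
\end{abstract}

\section{Introduction}

\subsection{Purpose of this paper}

We study a strictly hyperbolic system of $N$ conservation laws, together
with a single entropy inequality:
\begin{equation}\label{system}
\del_t u+\del_x f(u)=0,\qquad \del_t U(u)+\del_x F(u)\le 0 .
\end{equation}
Here $u$ lies in a small ball about the origin, $f,U,F$ are smooth, and
$D^2U>0$. Each field is genuinely nonlinear, linearly degenerate, or
concave-convex. A concave-convex field admits undercompressive, or
\emph{nonclassical}, shocks, which are selected by a kinetic relation. A
classical shock may then split into a nonclassical shock and a classical
one, and the two may merge again. Kardhashi, Laforest, and LeFloch
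\cite[Theorems 3.5, 3.6, 4.1]{KLL} showed that this pattern persists for
all time under perturbations of small variation, and that a nucleation
criterion makes the number of cycles finite. Our purpose is to simplify the
proof.

\subsection{Earlier work}

Kinetic relations come from the work of Truskinovsky \cite{Tr} and of
Abeyaratne and Knowles \cite{AK} on phase boundaries. LeFloch \cite{L93}
treated a single phase boundary by the Glimm scheme, and Hayes and LeFloch
\cite{HL} built the nonclassical Riemann solver for systems. Nucleation and
splitting--merging solutions were introduced for scalar equations by
LeFloch and Shearer \cite{LS}, and studied further by Laforest and LeFloch
\cite{LL}. For systems we know of no proof other than that of \cite{KLL}.

Several devices below are borrowed. The scheme and its consistency argument
are Glimm's \cite{Gl}. Weighting incoming waves more heavily than outgoing
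ones is standard for boundaries and strong shocks \cite{Am,Ch,Sch}, and is
also done in \cite{KLL}. Our ghost shock is analogous to the wave that stays
outside the domain in the boundary condition of Dubois and LeFloch
\cite{DL}. Counting cycles by a fixed cost per cycle is the idea of
\cite{LS,KLL}.

\subsection{Results and method}

The proof in \cite{KLL} follows both big waves. It introduces a generalized
wave strength, extends Glimm's estimates to nonclassical waves, and
estimates two functionals across seven classes of interactions. We replace
this analysis by three observations.
\begin{itemize}
\item The trailing shock is big compared with the perturbation, but small
enough for the classical theory. So only the leading shock, which we call
the \emph{front}, needs attention.
\item If the trailing shock is kept as a ghost after a merging, then the
split and merged Riemann solutions lie in one Lipschitz family, with a
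scalar parameter $p$. Changing $p$ lowers our functional at first order and
has little effect on the other families.
\item Counting the largest shock behind the front at half weight prevents
it from breaking up.
\end{itemize}
Section~2 recalls the classical facts that we use and constructs the
Riemann solver. Section~3 states and proves the stability theorem.
Section~4 counts the cycles under nucleation. No result of \cite{KLL} is
used.

\section{The Riemann solver with kinetics and nucleation}

\subsection{Notation and classical waves}

After linear changes of $u$ and of $(t,x)$, the matrix $Df(0)$ is diagonal
and all wave speeds lie in $(0,1)$. We normalize the $k$-th component of
the eigenvector $r_k(u)$ to be $1$, so that $r_k(0)=e_k$, and we use the
$\ell^1$ norm on $\mathbb R^N$.

All states and wave strengths will be $O(\delta)$, where $\delta$ is a
small parameter chosen last. The constants in $C$ and $O(\cdot)$ depend
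only on $f$, $U$, and the constants $L,\Cff$ of Section~\ref{sec:kin}. We
write $\Lip(\delta)$ for a function that vanishes at the origin and has
Lipschitz constant $O(\delta)$ in all its variables.

The \emph{fan} $(u,v)$ is the classical (Liu-admissible) solution of the
Riemann problem with data $u,v$; see \cite[Section 14]{BB}. The signed
strength $S_k(u,v)$ of its $k$-wave is the increment of the $k$-th
component across that wave. A $k$-wave of strength $s$ moves the state by
$s(e_k+O(\delta))$. Strengths satisfy the interaction estimate
$S(u,w)=S(u,v)+S(v,w)+O(|v-u|\,|w-v|)$ \cite{Gl,Bi}, whence
\begin{equation}\label{S}
S(u,v)=v-u+\Lip(\delta).
\end{equation}

A \emph{string} is a finite sequence of states with total variation
$O(\delta)$. Its waves are those of the fans joining consecutive states.
There is an interaction potential $Q\ge0$ on strings with the following
properties.
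\begin{itemize}
\item[(Q1)] \emph{Inserting} between two consecutive states a state of
their fan leaves $Q$ unchanged. At most one wave is cut, into two waves of
the same sign.
\item[(Q2)] \emph{Deleting} $v$ from $(\dots,u,v,w,\dots)$ lowers $Q$ by at
least
\[
D:=|S(u,w)-\alpha-\beta|+\sum_{k>k'}|\alpha_k\beta_{k'}|,
\qquad \alpha=S(u,v),\quad\beta=S(v,w).
\]
\item[(Q3)] $Q$ vanishes on a single shock. Adding a jump $\xi$ at either
end raises $Q$ by at most $C\delta|\xi|$. By (Q2), so does moving an end
state by $\xi$.
\end{itemize}
Namely, $Q$ is a constant multiple of Bianchini's potential \cite{Bi}. That
potential is the sum of $|ss'|$ over approaching waves of different
families and of $\frac14\int_0^{|s|}\!\int_0^{|s'|}|\text{difference of
speeds}|$ over all pairs of waves of one family, equal or not. Property
(Q2) is the main estimate of \cite{Bi}, while (Q1) and (Q3) are read off
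the formula.

We also use Liu's theorem \cite{Liu} that the classical Glimm scheme has
classical limits. Suppose that, in an open set, Glimm approximations with
equidistributed sampling use only classical fans, have uniformly small
variation, and converge. Then almost every jump of the limit in that set
satisfies Liu's criterion, and hence the Lax inequalities. This theorem is
needed only for systems with a second concave-convex field. Otherwise the
entropy inequality suffices for our purpose.

\subsection{The concave-convex field}

Fix a concave-convex field $i$. Thus $m=\nabla\lambda_i\cdot r_i$ vanishes
at the origin and $\kappa_0=(\nabla m\cdot r_i)(0)>0$. Put
$\mu=m/\kappa_0$. Let $H(u,s)=u+se_i+\Lip(\delta)$ be the $i$-Hugoniot
curve, parametrized by the jump $s$ of the $i$-th component. Let
$\Lambda(u,s)$ be the shock speed and $\mathcal E(u,s)=[F]-\Lambda[U]$ the
entropy dissipation. The usual expansions \cite[Chapter VI]{Lbook} give,
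with $\kappa_1>0$,
\begin{equation}\label{taylor}
\begin{gathered}
\del_s\mu(H)=1+O(\delta),\qquad
\del_s\mathcal E=(\kappa_1+O(\delta))\,s^2\,\del_s\Lambda,\\
\del_s\Lambda(u,0)=\tfrac12\kappa_0\,\mu(u),\qquad
\del_s^2\Lambda=\tfrac13\kappa_0+O(\delta).
\end{gathered}
\end{equation}
So $\Lambda(u,\cdot)$ is convex, with its minimum at
$s^\natural=-(\frac32+O(\delta))\mu(u)$, and $\mathcal E(u,\cdot)$ vanishes
at $s_0=-(2+O(\delta))\mu(u)$. When $\mu(u)>0$, the entropy inequality
holds for $s_0\le s\le0$, and the shock is classical for
$s^\natural\le s\le0$.

The \emph{companion} of $s$ is the point on the other side of $s^\natural$
with the same speed. By the Morse lemma it is a smooth function of $(u,s)$.
The distances of the two points from $s^\natural$ have ratio $1+O(\delta)$.

By \eqref{taylor}, $\Lambda(u,\cdot)$ decreases between $0$ and $s$
whenever $u$ and $H(u,s)$ both lie in $\{\mu<0\}$. The field is genuinely
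nonlinear in this region, and we have:
\begin{itemize}
\item[(N)] A classical $i$-wave with end states in $\{\mu<0\}$ is a single
shock if its strength is positive, and a rarefaction if it is negative. An
$i$-discontinuity in this region is classical if $s>0$, and violates the
entropy inequality if $s<0$.
\end{itemize}

\subsection{Kinetic and nucleation functions}\label{sec:kin}

A kinetic function is a map $\Phi^\flat(u)=H(u,s^\flat(u))$ with $s^\flat$
between $s_0$ and $s^\natural$. We assume that $s^\flat$ is $L$-Lipschitz
and that, with $\Phi_0(u)=H(u,s_0(u))$,
\begin{equation}\label{H4}
|\mu(\Phi_0\circ\Phi^\flat(u))|\le \Cff|\mu(u)|,\qquad \Cff<1 .
\end{equation}
These conditions are part of the hypotheses (H1)--(H4) of \cite{KLL}.

Let $s^\sharp$ be the companion of $s^\flat$; it is Lipschitz. Put
$\Phi^\sharp(u)=H(u,s^\sharp(u))$. A nucleation threshold is a continuous
function $s^n$ between $s^\natural$ and $s^\sharp$. The choice
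$s^n=s^\sharp$ means that there is no nucleation. Set
\[
d=s^\sharp-s^\flat,\qquad \eta=s^\sharp-s^n .
\]
From \eqref{taylor}, both $\mu\circ\Phi_0$ and
$\mu\circ\Phi^\flat+\mu\circ\Phi^\sharp$ equal $-(1+O(\delta))\mu$. With
\eqref{H4} this gives, wherever $\mu>0$,
\begin{equation}\label{signs}
0\le\eta\le\tfrac23d\le C\mu,\qquad
\mu\circ\Phi^\flat\le\mu\circ\Phi^\sharp\le-\tfrac12(1-\Cff)\,\mu .
\end{equation}

\subsection{Construction of the solver}\label{sec:solver}

For a state $a$ and a scalar $p=O(\delta)$, define
\begin{equation}\label{B}
B(a,p)=H\big(H(a,s^\sharp(a)+p),\,-d(a)\big)
      =a+(s^\flat(a)+p)\,e_i+\Lip(\delta).
\end{equation}
The jumps from $a$ to $\Phi^\flat(a)$ and to $\Phi^\sharp(a)$ have the same
speed. Subtracting their Rankine--Hugoniot relations shows that
$B(a,0)=\Phi^\flat(a)$.

Given Riemann data $u_l,u_r$, we collect the strengths of the waves that
must be absent on either side of the front. With $b=B(a,p)$, set
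\[
T(a,p)=\big(-S_1(b,u_r),\dots,-S_{i-1}(b,u_r),\;
S_i(u_l,a),\dots,S_N(u_l,a)\big).
\]

\begin{lemma}[A one-parameter family]\label{lem:A}
For each $p$, the equation $T(a,p)=0$ has a unique solution $a=A(p)$. For
all $a,p,p'$,
\begin{equation}\label{A}
|A(p')-a|\le 2|T(a,p)|+C\delta|p'-p| .
\end{equation}
The function $g(p)=S_i\big(B(A(p),p),u_r\big)-d(A(p))$ has slope
$-1+O(\delta)$ and a unique zero $p^c$.
\end{lemma}

\begin{proof}
By \eqref{S} and \eqref{B}, $T(a,p)=a-w+\Lip(\delta)$, where $w$ has its
first $i-1$ components from $u_r$ and the others from $u_l$. So
$a\mapsto a-T(a,p)$ is a contraction, and $|A(p')-a|\le2|T(a,p')|$. This
proves \eqref{A}. In particular $A$ has Lipschitz constant $O(\delta)$, and
the slope of $g$ follows from \eqref{S} and \eqref{B}. Finally,
$g(0)=O(\delta)$.
\end{proof}

There are two candidate solutions. In both, $a=A(p)$ and $b=B(a,p)$:
\[
\text{\emph{merged}:}\quad p=p^c,\ \ c=H(a,s^\sharp(a)+p);
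\qquad\qquad
\text{\emph{split}:}\quad p=0,\ \ c=b=\Phi^\flat(a).
\]
Each consists of the fan $(u_l,a)$, the \emph{front} $(a,c)$, and the fan
$(c,u_r)$. The front has speed $\lambda=\Lambda(a,s^\sharp(a)+p)$. We
select a candidate according to the type of the incoming front:
\begin{itemize}
\item a split front becomes merged if and only if $p^c>0$;
\item a merged front becomes split if and only if
$p^c<\min\{0,-\eta(A(p^c))\}$.
\end{itemize}
The second rule is the nucleation criterion: the classical solution is kept
until its shock passes the threshold $s^n$. These are the conditions for
merging and splitting in \cite[Section 4]{KLL}.

\begin{lemma}[Admissibility]\label{lem:adm}
Suppose that, for the selected candidate, $\mu(a)>0$ and the $i$-wave of
the fan $(b,u_r)$ has its end states in $\{\mu<0\}$. Then the candidate
solves \eqref{system}, and $p\ge-\eta(a)$. If it is merged, the front is
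classical and the $i$-wave of $(b,u_r)$ is the shock $(b,c)$, of strength
$d(a)$.
\end{lemma}

\begin{proof}
The bound on $p$ follows from the selection rules. The fan $(u_l,a)$
contains only families $k<i$, and $(b,u_r)$ only families $k\ge i$.

In the merged case $g(p)=0$, so by (N) the $i$-wave of $(b,u_r)$ is the
shock from $b$ to $H(b,d(a))=c$. Thus $(c,u_r)$ contains only families
$k>i$. The front is classical because $s^\natural\le s^\sharp+p<0$.

In the split case $p^c\le0$, so $g(0)\le0$ and the $i$-wave has strength at
most $d(a)$. By \eqref{signs}, $\Lambda(b,\cdot)$ decreases on $[0,d(a)]$.
Hence the speeds in this wave are at least $\Lambda(b,d(a))=\lambda$.
\end{proof}

In the merged case we call $(b,c)$ the \emph{ghost shock}. It is not part
of the solution, but it will be counted in the functional.

\section{Stability of splitting--merging patterns}

\subsection{Statement of the theorem}

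Fix $u_*$ with $\sigma:=\mu(u_*)>0$; the opposite sign is handled by
reversing $e_i$. Write $u_*^\flat=\Phi^\flat(u_*)$,
$u_*^n=H(u_*,s^n(u_*))$, $d_*=d(u_*)$, and $\eta_*=\eta(u_*)$. The initial
data are
\begin{equation}\label{data}
u(0,x)=v_0(x)+\begin{cases}u_*,&x<0,\\ u_*^n,&x>0.\end{cases}
\end{equation}
Set $\|v\|=\sup|v|+TV(v)$ and $\eps=\|v_0\|+\delta\eta_*$.

\begin{theorem}[Stability of splitting--merging patterns]\label{main}
There are $C_*,\delta_*>0$, depending only on $f,U,L,\Cff$, with the
following property. Let $\delta\le\delta_*$, $|u_*|\le\delta$, and
$\|v_0\|\le\delta\sigma$. Then \eqref{system}, \eqref{data} has a global
solution $u$, and there are Lipschitz curves $y\le z$ issuing from the
origin, such that:
\begin{itemize}
\item[(a)] $\|u(t)-\bar u(t)\|\le C_*\eps$ for all $t$, where $\bar u$
equals $u_*$, $u_*^\flat$, $u_*^n$ in the regions $x<y$, $y<x<z$, $x>z$,
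respectively.
\item[(b)] For almost every $t$, the traces $u_\pm=u(t,y(t)\pm)$ either
satisfy the kinetic relation $u_+=\Phi^\flat(u_-)$, or form a classical
shock $u_+=H(u_-,s)$ with $s\ge s^n(u_-)$. Almost every jump off the curve
$y$ is classical.
\item[(c)] If $d_*>C_*\eps$, then the first alternative in (b) holds almost
everywhere on $\{y<z\}$, and the second almost everywhere on $\{y=z\}$.
\end{itemize}
\end{theorem}

If $u_*,\Phi^\flat(u_*),\Phi^\sharp(u_*)$ are distinct, then (c) applies to
all sufficiently small $v_0$, and we obtain \cite[Theorem 3.5]{KLL}. The
generalized strengths of the big waves in \cite{KLL} are $O(\sigma)$, so we
also obtain the uniform version \cite[Theorem 3.6]{KLL}. When
$d_*\le C_*\eps$, the trailing shock is itself one of the small waves.

The dependence on $L$ is not listed in \cite[Theorem 3.6]{KLL}, but it is
unavoidable. For $f=u^3$, $U=u^2$, and $\Cff=3/4$, a kinetic function may
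send $u_*$ to $-0.6\,u_*$ and an arbitrarily close state to $-0.75\,u_*$.
An arbitrarily weak shock hitting the nonclassical shock then creates a
third big wave.

\subsection{The scheme and the functional}

Let $h$ be the mesh size in $t$ and $x$, and let $\theta_n\in(0,1)$ be
sampling points. At time $nh$ the approximation $u^h$ is constant on each
cell $(jh,(j+1)h)$, and one node carries the front. We use the solver of
Section~\ref{sec:solver} at that node and classical fans at the others. The
new value in cell $j$ is $u^h((n+1)h-,(j+\theta_n)h)$. The front moves to
the next node if the sample in its cell lies on its left, and otherwise
stays. The first cell values are values of \eqref{data}, taken constant for
$x>1/h$ and for $x<-1/h$.

We record $u^h(nh)$ by two strings,
\[
\bl=(\dots,u_l,a),\qquad \br=(b,u_r,\dots),
\]
made of the cell values on each side of the front and the states $a,b$. The
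far-field states are repeated as often as needed. A time step consists of
three operations.
\begin{enumerate}
\item Insert $c$ and the sampled states.
\item Delete the old cell values. This leaves $(\dots,u_l,a)$ and
$(b,c,u_r,\dots)$, where $u_l,u_r$ are the new neighbors of the front.
\item \emph{Update} the front: solve the Riemann problem $(u_l,u_r)$,
obtaining $a',b',p'$, and pass to $(\dots,u_l,a')$ and $(b',u_r,\dots)$.
\end{enumerate}
We start at $t=0$ with an update of the merged front $a=u_*$, $p=-\eta_*$,
$c=u_*^n$.

Let $V_{\rm in}$ be the total strength of the families $k\ge i$ in $\bl$
and $k<i$ in $\br$. Let $V_{\rm out}$ be that of the families $k<i$ in
$\bl$ and $k>i$ in $\br$. The remaining waves are the $i$-waves of $\br$,
including the ghost, with signed strengths $\gamma_1,\gamma_2,\dots$ For a
large constant $M$, put
\[
Z=\sum_\nu|\gamma_\nu|-\tfrac12\max_\nu\gamma_\nu^+,\qquad
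\GG=M^2\big(V_{\rm in}+2Q(\bl)+2Q(\br)\big)+M\,V_{\rm out}+Z .
\]
As a function of one entry $\gamma$, the quantity $Z$ is a constant plus
\begin{equation}\label{phi}
\phi(\gamma)=|\gamma|-\tfrac12(\gamma-\bar\gamma)^+,
\end{equation}
where $\bar\gamma$ is the maximum of $0$ and the other entries. The
function $\phi$ is $1$-Lipschitz, equals $-\gamma$ for $\gamma\le0$, and
has slope at least $\frac12$ for $\gamma\ge0$.

\subsection{Interaction estimates}

Brackets denote the change of a quantity during one operation.

\begin{lemma}[Classical operations]\label{lem:cl}
A deletion gives $[\GG]\le-D$. If the fans of $\br$ lie in $\{\mu<0\}$, an
insertion gives $[\GG]=0$.
\end{lemma}

\begin{proof}
Replacing two entries by their sum does not increase $Z$: if they cancel by
an amount $\xi$, then $\sum|\gamma_\nu|$ drops by $2\xi$ and the maximum by
at most $\xi$. So a deletion raises $M^2V_{\rm in}+MV_{\rm out}+Z$ by at
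most $M^2D$, while it lowers $2M^2Q$ by at least $2M^2D$. The second claim
follows from (Q1), since by (N) a wave with $\gamma_\nu>0$ is a shock and
cannot be cut.
\end{proof}

\begin{lemma}[Update of the front]\label{lem:up}
Let $M$ be large and then $\delta$ small. Consider the update of a front
that satisfies Lemma~\ref{lem:adm}. Put $I=|T(a,p)|$, computed with the new
neighbors $u_l,u_r$, and $P=|p'-p|$. Then
\begin{equation}\label{up}
[\GG]\le-I-(\tfrac12-CM^2\delta)P .
\end{equation}
At a splitting we also have $[\GG]\le-\frac18\min\{|p^c|,d(a)\}$.
\end{lemma}

\begin{proof}
Let $D$ correspond to the deletion of $c$, and set $E=I+D+\delta P$. By
\eqref{A}, \eqref{B}, and \eqref{S},
\begin{equation}\label{moves}
a'-a=O(I+\delta P),\qquad
S(b',u_r)=S(b,u_r)-(p'-p)e_i+O(I+\delta P).
\end{equation}
Deleting $c$ lowers $\GG-Z$ by at least $M^2D$. Moving $a,b$ to $a',b'$
then lowers $V_{\rm in}$ by exactly $I$, changes $V_{\rm out}$ by $O(E)$,
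and raises $Q$ by at most $C\delta(I+P)\le CE$. Hence
\begin{equation}\label{rest}
[\GG-Z]\le-M^2(I+D)+CME+CM^2\delta(I+P).
\end{equation}

We turn to $Z$. Write $d=d(a)\ge0$, $\gamma=S_i(c,u_r)$, and
$\gamma'=S_i(b',u_r)$. Let $\chi=1$ if the old front is merged and $\chi=0$
otherwise. The update replaces the two entries $\chi d,\gamma$ by
$\gamma'$. Define $\phi$ by \eqref{phi} from the remaining entries. Since
$\max\{\chi d,\gamma,\bar\gamma\}-\bar\gamma
\le(\chi d-\bar\gamma)^++(\gamma-\bar\gamma)^+$, we have
\[
-[Z]\ge J:=\phi(\chi d)+\phi(\gamma)-\phi(\gamma').
\]
Moreover, \eqref{moves} gives
\begin{equation}\label{balance}
\gamma'+p'=\chi d+\gamma+p+O(E),\qquad \gamma'=d+g(p')+O(E).
\end{equation}
We claim that $J\ge P/2-CE$. As $\phi$ is Lipschitz, we may omit the errors
$O(E)$ while checking this.
\begin{itemize}
\item \emph{Split to split.} Here $P=0$ and $\gamma'=\gamma$, so $J=0$.
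\item \emph{Merged to merged.} Here $\gamma'=d$ and $|\gamma|=P$, so
$J=\phi(\gamma)\ge P/2$.
\item \emph{Merging.} Here $p=0<p'$, $\gamma'=d$, and $\gamma=d+P$, so
$J\ge P/2$.
\item \emph{Splitting.} Here $p'=0$, $\gamma'=d+\gamma+p$, and
$d-\gamma'=-g(0)\ge|p^c|/2$. If $\gamma'\ge0$, then
\[
J\ge\tfrac12(d-\gamma')+\tfrac12|\gamma|\ge\max\{P/2,\ |p^c|/4\}.
\]
If $\gamma'<0$, we use $\phi(\gamma)\ge-\gamma$ and $p\ge-d$ to get
\[
J\ge\tfrac12d-\gamma+\gamma'=\tfrac32d+p\ge\max\{P/2,\ d/2\}.
\]
\end{itemize}
This proves the claim. Adding it to \eqref{rest} gives \eqref{up}. At a
splitting we have shown that
$J\ge\frac14P+\frac18\min\{|p^c|,d\}-CE$, which gives the last assertion.
\end{proof}

\subsection{Global estimates}

The \emph{principal wave} is the ghost if the front is merged. If the front
is split, it is an $i$-wave of $\br$ with the largest $\gamma_\nu$.

\begin{proposition}[Uniform bounds]\label{prop}
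The scheme is defined for all time, and the following holds after each
update.
\begin{itemize}
\item[(i)] The waves other than the principal one have total strength
$O(\eps)$.
\item[(ii)] The states in the fans are $u_*+O(\eps)$ in $\bl$, and
$u_*^n+O(\eps)$ to the right of the principal wave. If the front is split,
they are $u_*^\flat+O(\eps)$ in between.
\end{itemize}
The total decrease of $\GG$, and the total variations in time of $a$ and
$p$, are $O(\eps+\eta_*)$.
\end{proposition}

\begin{proof}
Note that $\eps\le C\delta\sigma\le C\delta^2$. So (i) and (ii) keep all
states and variations $O(\delta)$, with constants independent of $M$ once
$\delta$ is small. By \eqref{signs} they also give $\mu>0$ along $\bl$ and
$\mu<0$ along $\br$. This includes the ghost, which has strength
$d(a)\ge0$ and ends near $u_*^n$. Thus (i) and (ii) allow us to apply
Lemmas \ref{lem:adm}, \ref{lem:cl}, and~\ref{lem:up} to the next time step.
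It remains to recover (i) and (ii) at the end of that step.

Before the first update, $p=-\eta_*$ and, by (Q3),
$\GG\le\frac12d_*+C\eps$. Summing \eqref{up} over all updates so far, we
get
\begin{equation}\label{upper}
\GG\le\tfrac12d_*+C\eps-(\tfrac12-C\delta)\,|p+\eta_*| ,
\end{equation}
where $C$ may now depend on $M$.

Let $W=V_{\rm in}+V_{\rm out}$, and let $R$ be the total strength of the
non-principal $i$-waves of $\br$. Then $a=u_*+O(W+\eps)$. If the front is
merged,
\[
2Z\ge|d(a)|+R\ge d_*+R-C_0(W+\eps).
\]
If it is split, then $p=0$ and $b=\Phi^\flat(a)$. Adding up the increments
of the $i$-th component along $\br$, we find
\[
2Z\ge\sum_\nu\gamma_\nu+R\ge d_*-\eta_*+R-C_0(W+\eps).
\]
The constant $C_0$ does not depend on $M$, so we may fix $M\ge C_0+1$.
Since $\GG\ge MW+Z$ and $\delta\eta_*\le\eps$, comparison with
\eqref{upper} gives $W+R\le C\eps$ in both cases. This is (i). Statement
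(ii) follows by summing waves from the two far ends and from $b$.

The same bounds show that $\GG\ge\frac12(d_*-\eta_*)-C\eps$ at all times.
This bounds the total decrease of $\GG$. By \eqref{up} and \eqref{moves},
it also bounds the variations of $a$ and $p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:limit}

\emph{Compactness.} Let $y^h$ be the position of the front, and fix a large
constant $C_1$. If $d_*\le C_1\eps$, put $z^h=y^h$. If $d_*>C_1\eps$, the
three neighborhoods in Proposition~\ref{prop}(ii) are disjoint, because
$d_*-\eta_*\ge d_*/3$. We then let $z^h$ be the left end of the half-line
on which $u^h$ is near $u_*^n$. Like $y^h$, it advances by $0$ or $h$ in
each time step.

In both cases $u^h$ satisfies (a), and
$\|u^h(t)-u^h(t')\|_{L^1}\le C(|t-t'|+h)$. By the theorems of Helly and
Ascoli, along a subsequence $u^h(t)\to u(t)$ in $L^1_{\rm loc}$ for every
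$t$, $(y^h,z^h)\to(y,z)$ locally uniformly, and $(a^h,p^h)\to(a,p)$
pointwise. Statement (a) passes to the limit.

\smallskip\noindent
\emph{Consistency.} We use Glimm's argument. Take $h=2^{-k}$ and let the
$\theta_n$ be independent and uniformly distributed. Let $\Theta$ be $1$,
$u^h$, or $U(u^h)$, multiplied by the indicator of one of the three regions
bounded by $y^h,z^h$. Then $\Theta$ has bounded variation in $x$ and is
sampled together with $u^h$. For a test function $\varphi$, the error
\[
\int\varphi(nh,x)\,\big(\Theta(nh+,x)-\Theta(nh-,x)\big)\,dx
\]
is, up to $O(h^2)$, a martingale difference of size $O(h)$; to see this,
freeze $\varphi$ on each cell. The sum over $n$ therefore has second moment
$O(h)$. So, almost surely, the sum tends to zero for a countable dense set
of $\varphi$, and hence for all $\varphi$. We fix such a sequence
$(\theta_n)$, also equidistributed, before extracting the subsequence.
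Since $u^h$ solves \eqref{system} between sampling times, $u$ solves
\eqref{system}, \eqref{data}. Off the curve $y$, Liu's theorem shows that
its jumps are classical.

\smallskip\noindent
\emph{Traces on the front.} Let $\omega$ be the indicator of $\{x>y^h\}$.
Between sampling times we have, omitting the index $h$,
\begin{align*}
\del_t\omega+\lambda\,\del_x\omega&=0,\\
\del_t\big((1-\omega)u\big)+\del_x\big((1-\omega)f(u)\big)
   &=(\lambda a-f(a))\,\del_x\omega,\\
\del_t\big(\omega U(u)\big)+\del_x\big(\omega F(u)\big)
   &\le(F(c)-\lambda U(c))\,\del_x\omega .
\end{align*}
We pass to the limit and keep the parts of these measures carried by the
curve $y$. For almost every $t$ this gives
$\dot y=\lambda=\Lambda(a,s^\sharp(a)+p)$ and
\begin{equation}\label{traces}
f(u_-)-\lambda u_-=f(a)-\lambda a,\qquad F(u_+)-\lambda U(u_+)\le\Gamma,
\end{equation}
where $\Gamma$ is a weak-$*$ limit of $F(c^h)-\lambda^hU(c^h)$.

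By \eqref{traces} and the Rankine--Hugoniot relation, both $u_-$ and $u_+$
solve $f(v)-f(a)=\lambda(v-a)$. The only solutions are $a$, the state
$\hat c=H(a,s^\sharp(a)+p)$, and the state $\check c$ whose parameter is
the companion of $s^\sharp(a)+p$. Since $s^\sharp+p\ge s^n\ge s^\natural$,
we have $\check c_i\le\hat c_i$. Also $\mu(\check c)\le\mu(\hat c)<0$, by
Proposition~\ref{prop} and \eqref{signs}. As $\mu(u_-)>0>\mu(u_+)$, we
conclude that $u_-=a$ and $u_+\in\{\hat c,\check c\}$. The value $\hat c$
gives the classical alternative in (b).

Consider the times at which the front is merged for all small $h$. Almost
everywhere on this set, $\Gamma=F(\hat c)-\lambda U(\hat c)$. By
\eqref{traces}, the jump from $\hat c$ to $u_+$ then satisfies the entropy
inequality, and (N) forces $u_+=\hat c$. At all other times $p=0$, so
$\check c=\Phi^\flat(a)$. This proves (b).

Finally, let $d_*>C_*\eps$, with $C_*\ge C_1$. If $y(t)=z(t)$, then $u_+$
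is near $u_*^n$ and cannot be $\Phi^\flat(a)$. If $y(t)<z(t)$, then $p=0$
and $u_+$ is near $u_*^\flat$, so it cannot be $\hat c=\Phi^\sharp(a)$.
This proves (c). \qed

\section{Finitely many cycles under nucleation}

\subsection{Counting the splittings}

\begin{theorem}[Finiteness of the number of cycles]\label{nucl}
In Theorem~\ref{main}, suppose that $\eta(a)\ge\eta_0>0$ whenever
$|a-u_*|\le C_*\eps$. Then each approximation splits at most
$C(\eps+\eta_*)/\eta_0$ times. Moreover, the solution can be chosen so that
$\{t:\ y(t)<z(t)\}$ is a finite union of intervals.
\end{theorem}

\begin{proof}[Proof of the first assertion]
Just before a splitting, $u_l-a$ and $u_r-c$ are $O(\eps)$. Hence so are
$T(a,p)$, $g(p)$, $p^c-p$, and $A(p^c)-u_*$. Taking $C_*$ large enough, we
get $|p^c|\ge\eta_0$ and $d(a)\ge\eta_0$. By Lemma~\ref{lem:up}, each
splitting lowers $\GG$ by at least $\eta_0/8$, and Proposition~\ref{prop}
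gives the bound.
\end{proof}

\subsection{Cycles of the limit solution}

The second assertion needs a further argument, because $y$ and $z$ may
touch while $y^h$ and $z^h$ do not. We may assume that $d_*>C_1\eps$, since
otherwise $z=y$. Let $q^h(t)$ be the right-hand state of the principal
wave.

\begin{lemma}\label{lem:q}
The total variation of $q^h$ is bounded independently of $h$.
\end{lemma}

\begin{proof}
Throughout a time step the principal wave has strength at least $d_*/4$,
and the other waves are $O(\eps)$. Insertions do not move $q$. Consider a
deletion, in the notation of (Q2).

If the principal wave lies in $(v,w)$, then $q$ is a Lipschitz function of
$w$ and of the strengths with $k>i$. It therefore moves by
$O(D+\sum_{k>i}|\alpha_k|)=O(D/d_*)$. If the principal wave lies in
$(u,v)$, then $q$ is a Lipschitz function of $u$ and of the strengths with
$k\le i$. It moves by $O(D/d_*+|\beta_i|)$, and the half weight in $Z$
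improves Lemma~\ref{lem:cl} to $[\GG]\le-D-|\beta_i|/2$.

An update other than a splitting moves $q$ by $O(I+P)$. So, apart from
boundedly many splittings, each change of $q$ is at most $C/d_*$ times the
decrease of $\GG$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{nucl}]
We may assume that $q^h\to q$ pointwise. Suppose that $\{y<z\}$ has
infinitely many components. Let $t_\infty\in[0,\infty]$ be the first time
at which they accumulate. Take bounded components $\mathcal I_k$ tending
monotonically to $t_\infty$, from the left if possible. Along them $p=0$,
and $a,q,\lambda$ have limits $\bar a,\bar q,\bar\lambda$, by bounded
variation.

Conservation of $u^h-\bar q$ between $y^h$ and $z^h$ passes to the limit as
in Section~\ref{sec:limit}. Since $y=z$ at both ends of $\mathcal I_k$, it
gives
\[
\Big|\int_{\mathcal I_k}\big(f(a)-f(q)-\lambda(a-\bar q)\big)\,dt\Big|
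\le\int_{\mathcal I_k}|q-\bar q|\,dt .
\]
Dividing by $|\mathcal I_k|$ and letting $k\to\infty$, we obtain
$f(\bar a)-f(\bar q)=\bar\lambda(\bar a-\bar q)$. As $\bar q$ is near
$u_*^n$, this means that $\bar q=\Phi^\sharp(\bar a)$.

Fix a small $\xi>0$. If the $\mathcal I_k$ increase, let $\tau$ be the left
end of $\mathcal I_k$ for a large $k$. Otherwise let $\tau=t_\infty$. In
both cases $y(\tau)=z(\tau)$, and only finitely many components precede
$\tau$. A diagonal argument gives grid times $t_h\to\tau$ at which
\[
0<z^h-y^h\to0,\qquad |q^h-\Phi^\sharp(a^h)|<\xi .
\]
At time $t_h$, replace $u^h$ by $q^h$ on $(y^h,z^h)$. This changes $u^h$ by
$o(1)$ in $L^1$. It consists of an insertion and deletions, so it does not
increase $\GG$. The new Riemann problem at the front has
$T(a,0),g(0)=O(\xi)$, so $p^c=O(\xi)$. For small $\xi$ its merged solution
is within the nucleation threshold, and we select it. This changes $a$,
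$p$, and $q$ by $O(\xi)$ and raises $\GG$ by at most $C\xi$. We continue
the scheme with fresh independent samples. Section~\ref{sec:limit} then
yields a solution that agrees with $u$ up to time $\tau$.

If this solution still has infinitely many components, we repeat the
operation at later grid times. We choose the successive values of $\xi$ so
small that their total contribution to \eqref{upper} is at most $\eps$. All
the estimates then persist, including the bound on the number of
splittings. Each imposed merging follows a splitting of its own, so the
procedure stops after finitely many repetitions.
\end{proof}

\end{document}
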